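\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\renewcommand{\k}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tph}{\tilde{\varphi}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\cY}{\check{\mathscr{Y}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cpi}{\check{\pi}}
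\newcommand{\cv}{\check{v}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cay}{\operatorname{cay}}
\newcommand{\re}{\operatorname{Re}}

\title{Generalized Whittaker models of small theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,\tG)$ be a type I dual pair over a local field of characteristic zero. Gomez and Zhu identified the generalized Whittaker models of type $\Theta(\Orb)$ of the full theta lift $\Theta(\pi)$ with the models of type $\Orb$ of $\cpi$. We determine these models for the irreducible theta lift $\theta(\pi)$, for every irreducible $\pi$. If the standard $L$-factor of $\pi$ is holomorphic at a certain point depending only on the dual pair, then all of them factor through $\theta(\pi)$. If it has a pole there, then no non-zero one does. The same alternative, stated in terms of doubling zeta integrals, holds for every nilpotent orbit arising from a map with anisotropic kernel.
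\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Fix a local field $\k$ of characteristic zero and a non-trivial unitary character $\psi$ of $\k$. Representations of reductive groups will be smooth. For Archimedean $\k$, irreducible and finite length representations are Casselman--Wallach, and linear maps are continuous.

An $\mathfrak{sl}_2$-triple $\gamma=\{X,H,Y\}$ in the Lie algebra $\g$ of a reductive group grades $\g$ by the eigenvalues of $\operatorname{ad}H$. Put $U=\exp\g_{\le -2}$ and $N=\exp\g_{\le -1}$. A non-degenerate invariant form $\kappa$ gives the character $\chi_\gamma(\exp Z)=\psi(\kappa(X,Z))$ of $U$. Let $\mathscr S_{\chi_\gamma}$ be the smooth Heisenberg representation of $N$ on which $U$ acts by $\chi_\gamma$. If $\Orb$ is the orbit of $X$, the \emph{generalized Whittaker models of type $\Orb$} of a representation $\pi$ form the space
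\[
\Wh_\Orb(\pi)=\Hom_N(\pi,\mathscr S_{\chi_\gamma}).
\]
It is a module for a cover of the centralizer of $\gamma$.

Now let $(G,\tG)$ be a type I dual pair, with standard modules $V,\tV$ over a division algebra $D$. On $W=\Hom_D(V,\tV)$ we have the moment maps $\varphi(T)=T^*T$ and $\tph(T)=TT^*$. Let $\pi$ be an irreducible genuine representation of $G$, with contragredient $\cpi$ and full theta lift $\Theta(\pi)$. Suppose that the nilpotent orbit $\Orb\subset\g$ satisfies
\begin{equation}\label{fullrank}
\varphi(T)\in\Orb\quad\text{for some injective }T\in W,
\end{equation}
and let $\Theta(\Orb)$ be the orbit of $\tph(T)$. Extending work of M{\oe}glin \cite{Mo}, Gomez and Zhu \cite[Theorem 1.1]{GZ} proved that
\begin{equation}\label{GZ}
\Wh_{\Theta(\Orb)}(\Theta(\pi))\cong\Wh_\Orb(\cpi),
\end{equation}
equivariantly for the centralizer of the triple in $\tg$. The models of $\Theta(\pi)$ for the remaining nilpotent orbits were described later, in \cite{Zh}.

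The representation which enters the Howe correspondence is not $\Theta(\pi)$, but its unique irreducible quotient $\theta(\pi)$. For every nilpotent orbit $\tO\subset\tg$ there is an equivariant injection
\begin{equation}\label{inj}
\Wh_{\tO}(\theta(\pi))\hookrightarrow\Wh_{\tO}(\Theta(\pi)).
\end{equation}
The way to prove its surjectivity suggested in \cite[Section 1, Remark (d)]{GZ} is to show that $\Theta(\pi)$ is irreducible. For Archimedean $\k$, Loke and Ma \cite{LM} did this for unitary $\pi$ in the stable range. For non-Archimedean $\k$, Chen and Zou \cite{CZ} did it under conditions on the Jacquet modules of $\pi$, and deduced the analogue of the Loke--Ma theorem. Hanzer \cite{Ha} treated tempered $\pi$ for $p$-adic symplectic--even orthogonal pairs. In general $\Theta(\pi)$ is reducible. We determine the image of \eqref{inj} for all $\pi$, by an argument that does not pass through irreducibility.

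\begin{dfn}
A nilpotent orbit $\tO\subset\tg$ is \emph{elliptic} if it contains $\tph(T)$ for some $T\in W$ whose kernel has no non-zero isotropic vector. The representation $\pi$ is \emph{regular} if its doubling zeta integrals are holomorphic at the Siegel--Weil point of $\tV$ (see Section \ref{zeta}).
\end{dfn}

Every orbit $\Theta(\Orb)$ is elliptic. The Siegel--Weil point is
\[
s_0=\tfrac12\bigl(d(\dim_D\tV-\dim_DV)-\epsilon_0\bigr).
\]
Here $d=2$ if $D$ is a quaternion algebra and $d=1$ otherwise, and $\epsilon_0=1,-1,0$ according as $G$ is a form of a symplectic, orthogonal or general linear group. If $s_0\ge0$, then by work of Yamana \cite{Ya}, $\pi$ is regular exactly when the standard $L$-factor $L(s,\pi)$, twisted as in Section \ref{zeta}, is holomorphic at $s_0+\frac12$. Condition \eqref{fullrank} forces $\dim\tV>\dim V$, because $TT^*$ is nilpotent, and hence forces $s_0\ge0$.

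\begin{theorem}\label{main}
Let $(G,\tG)$ be a type I dual pair over $\k$, let $\pi$ be an irreducible genuine representation of $G$, and let $\tO\subset\tg$ be an elliptic nilpotent orbit.
\begin{enumerate}[\rm(a)]
\item If $\pi$ is regular, then \eqref{inj} is an isomorphism.
\item If $\pi$ is not regular, then $\Wh_{\tO}(\theta(\pi))=0$.
\end{enumerate}
In particular, for every $\Orb$ satisfying \eqref{fullrank},
\[
\Wh_{\Theta(\Orb)}(\theta(\pi))\cong
\begin{cases}
\Wh_\Orb(\cpi)&\text{if $L(s,\pi)$ is holomorphic at $s=s_0+\frac12$,}\\
0&\text{otherwise,}
\end{cases}
\]
with the same equivariance as in \eqref{GZ}.
\end{theorem}

\noindent{\bf Remarks}: (a) The $L$-factor of a tempered representation is holomorphic for $\re s>0$. Thus \eqref{GZ} holds with $\theta(\pi)$ in place of $\Theta(\pi)$ for all tempered $\pi$, over every $\k$ and for every type I pair.

\noindent(b) Suppose that $L(s,\pi)$ has a pole at $s_0+\frac12$ and that $\Wh_\Orb(\cpi)\ne0$ for some $\Orb$ satisfying \eqref{fullrank}. Then $\Theta(\pi)$ is reducible. In the stable range the zero orbit satisfies \eqref{fullrank}, so there a pole always implies reducibility.

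\noindent(c) Unitarity does not imply regularity. Let $\k$ be $p$-adic, $G=\operatorname{Mp}_2$ and $\tG$ the split group $\mathrm O_3$, so that $s_0=0$. The even oscillator representation $\pi$ that lifts to a character is unitary and generic. Its $L$-factor $\zeta(s+\frac12)\zeta(s-\frac12)$ has a pole at $\frac12$.

\noindent(d) Ellipticity cannot be dropped. In the reverse direction of the last example, the trivial representation of $\mathrm O_3$ is not regular. Its lift is an even oscillator representation, which has a Whittaker model for the one non-zero orbit that is not elliptic. We do not determine the image of \eqref{inj} for non-elliptic orbits, and we do not claim that $\Theta(\pi)$ is irreducible for regular $\pi$.

\noindent(e) Ordinary Whittaker models of $\theta(\pi)$ for $p$-adic pairs of nearly equal size were studied in \cite{MS,GSa}. For real groups, associated cycles of lifts in a convergent range were computed in \cite{BMSZ}. A relation between poles of $L$-factors and full theta lifts for type II pairs appears in \cite{FSX}.

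\medskip

The proof rests on a limit formula. The leading Laurent coefficient of the zeta integral pairs $\Theta(\pi)$ with the full lift of $\cpi$. Call this pairing $\BB$. To a Whittaker functional $\Lambda$ of elliptic type we attach vectors $y_t$ such that $\BB(\cdot,y_t)$ tends to $\Lambda$ if $\pi$ is regular, and to zero otherwise. The reason is that $G$ acts properly on the maps with anisotropic kernel. In the Weyl calculus, an operator that localizes near $\tO$ is therefore the $G$-average of a smoothing operator whose matrix coefficients have essentially compact support on $G$.

Several of the tools come from earlier work. The realization of theta lifts by integrals of matrix coefficients is due to Li \cite{Li} and was developed by He \cite{He}. The use of the Weyl calculus and the Cayley transform for dual pairs follows Howe and Przebinda \cite{Pr93}. The contraction in Lemma \ref{local} is modelled on M{\oe}glin and Waldspurger \cite{MW}.

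Section \ref{pairs} fixes notation and studies the moment map near an elliptic orbit. Section \ref{doubling} constructs $\BB$. Section \ref{weyl} contains the analysis, which gives exact identities for non-Archimedean $\k$ and estimates for Archimedean $\k$. Theorem \ref{main} is proved in Section \ref{proof}. The appendix concerns zeta integrals of smooth Archimedean data.

\section{Dual pairs and elliptic nilpotent orbits}\label{pairs}

\subsection{Theta lifts}
Let $D$ be $\k$, a quadratic extension, or a quaternion division algebra. Let $V$ and $\tV$ be non-zero $\varepsilon$-Hermitian and $(-\varepsilon)$-Hermitian right $D$-spaces. As in \cite{GZ}, we give $W$ the symplectic form $\langle T,S\rangle=\Tr(T^*S)$ and $\tg$ the form $\tilde\kappa(x,y)=\frac12\Tr(x^*y)$. Then
\begin{equation}\label{moment}
\tilde\kappa(x,\tph(w))=\tfrac12\langle xw,w\rangle .
\end{equation}
The groups $G,\tG$ are the pullbacks of the metaplectic double cover to the two isometry groups, and $g\cdot w=wg^{-1}$ for $g\in G$. We write $\|g\|$ for the operator norm.

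Let $(\omega,\Y)$ be the smooth oscillator representation, $\cY$ its contragredient, and $\Y^{-\infty}\supset\Y$ the dual of $\cY$. For Archimedean $\k$, tensor products are completed and coinvariants are Hausdorff. Fix $\pi$ and put
\[
\Theta=\Theta(\pi)=(\Y\otimes\cpi)_G,\qquad \check\Theta=(\cY\otimes\pi)_G .
\]
The class of $\phi\otimes\cv$ is written $[\phi,\cv]$. Functionals $\Lambda$ on $\Theta$ correspond to $G$-maps $\lambda:\Y\to\pi$, by $\Lambda([\phi,\cv])=\langle\lambda(\phi),\cv\rangle$. We use three known results.
\begin{enumerate}[(H1)]
\item $\Theta$ and $\check\Theta$ have finite length, and their maximal semisimple quotients $\theta$ and $\check\theta$ are irreducible or zero \cite{Ho,Wal,GT,GSu}.
\item $\check\theta$ is the contragredient of $\theta$. See \cite{Pr88} for Archimedean $\k$, and \cite[Theorem 1.2]{GSu} otherwise.
\item If $\k$ is Archimedean and $\Theta\neq0$, then $\theta$ occurs exactly once in a composition series of $\Theta$. This is deduced from \cite{Ho} by Geng and Wu \cite[Theorem 1.1 and Section 4.2]{GW}.
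\end{enumerate}
If $V$ is anisotropic, then $G$ is compact, $\Theta=\theta$, and $\pi$ is regular. Theorem \ref{main} is then clear, so we assume that $V$ is isotropic.

\subsection{Maps with anisotropic kernel}
Let $W^\circ$ be the set of $w\in W$ such that $we\ne0$ for all isotropic $e\ne0$. It is open and $G$-stable.

\begin{lemma}\label{proper}
\begin{enumerate}[\rm(a)]
\item For every compact $\mathcal C\subset W^\circ$ there is $c>0$ such that $\|g\cdot w\|\ge c\|g\|$ for $g\in G$, $w\in\mathcal C$.
\item If $\mathcal N$ is a neighborhood of $T\in W^\circ$, then $\tph^{-1}(\mathcal U)\subset G\cdot\mathcal N$ for some neighborhood $\mathcal U$ of $\tph(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, there are $w_n\to w\in\mathcal C$ and $g_n$ with $\|g_n\|\to\infty$ and $\|w_ng_n^{-1}\|=o(\|g_n\|)$. After rescaling, a subsequence of the $g_n^{-1}$ converges to a non-zero endomorphism of $V$. Its image is totally isotropic and lies in $\ker w$, which is impossible.

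For (b), let $\tph(T_n)\to\tph(T)$. The forms $\beta_n$ on $\tV$ pulled back from $V$ by $T_n^*$ converge to the form $\beta$ pulled back by $T^*$. Since $\operatorname{Im}T^*=(\ker T)^\perp$ is non-degenerate, the radical of $\beta$ is $\ker T^*$. Let $\tV'$ be a complement to it. Non-degenerate forms near $\beta|_{\tV'}$ are equivalent to it by maps near the identity. So for large $n$ there are $a_n\to1$ in $\GL(\tV)$ such that $\beta_n\circ a_n$ equals $\beta$ on $\tV'$ and makes $\tV'$ orthogonal to $\ker T^*$.

By Witt's theorem we may replace $T_n$ by a $G$-translate so that $T_n^*a_n=T^*$ on $\tV'$. Then $T_n^*a_n$ maps $\ker T^*$ into the anisotropic space $\ker T$, and the pulled back forms on $\ker T^*$ tend to zero. Hence these maps tend to zero, and $T_n\to T$.
\end{proof}

\section{Doubling zeta integrals and the invariant pairing}\label{doubling}

\subsection{Siegel--Weil sections}
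Let $V^\square=V\oplus V^-$, where $V^-$ carries the opposite form, and let $V^\triangle$ be the diagonal. Identify $\Hom_D(V^\square,\tV)$ with $W\oplus W^-$ by $(w_1,w_2)(v_1,v_2)=w_1v_1-w_2v_2$. Its oscillator representation $\omega^\square$ is realized on $\Y\otimes\cY$. The canonical pairing $\delta:\Y\otimes\cY\to\mathbb C$ is, up to a scalar, the unique functional fixed by the Heisenberg operators of the maps vanishing on $V^\triangle$.

Let $G^\square$ be the cover of the isometry group of $V^\square$. It receives a homomorphism from $G\times G$. The stabilizer $P$ of $V^\triangle$ acts on $\delta$ by a character $\xi$. Let $|p|$ be the modulus of $p\in P$ on $V^\triangle$, and put
\[
I_z=\{f\in C^\infty(G^\square)\mid f(ph)=\xi(p)|p|^zf(h)\},\qquad I=I_0 .
\]
Fix a maximal compact subgroup $K^\square$ with $G^\square=PK^\square$. For $f\in I$, let $f_z\in I_z$ agree with $f$ on $K^\square$. The Siegel--Weil sections
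\[
F_{\phi,\phi'}(h)=\delta(\omega^\square(h)(\phi\otimes\phi'))
\]
lie in $I$. Let $\RR\subset I$ be their span, or its closure if $\k$ is Archimedean. It is a $G^\square$-submodule. For non-Archimedean $\k$, a theorem of Rallis identifies $\RR$ with the coinvariants of $\Y\otimes\cY$ under the diagonal $\tG$ (\cite[Theorem II.1.1]{Ra}, \cite[Chapter 3, Theorem IV.7]{MVW}).

We view elements of $I$ as sections over the variety $\LL$ of Lagrangians in $V^\square$, with $h$ lying over $L_h=h^{-1}V^\triangle$. The $G\times G$-orbits on $\LL$ are the sets $\LL_r$ where $\dim L\cap(V\oplus0)=\dim L\cap(0\oplus V)=r$ \cite[Section 1]{KR}. The orbit $\LL_0$ consists of the graphs $L_{(g,1)}=\{(v,gv)\}$, and is open and dense. Its complement is the \emph{boundary} $\partial\LL$. Writing $f(g)=f((g,1))$, we have
\[
((g_1,g_2)f)(g)=f(g_2^{-1}gg_1),\qquad F_{\phi,\phi'}(g)=\langle\omega(g)\phi,\phi'\rangle .
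\]
The sections supported in $\LL_0$ form the space $C_c^\infty(G)$ of genuine test functions. For such a function $j$, the usual convolutions on $G$ are given by
\[
j*f=\int_Gj(g)\,(1,g)f\,dg,\qquad f*j=\int_Gj(g)\,(g^{-1},1)f\,dg .
\]

\subsection{Zeta integrals}\label{zeta}
The integral
\[
Z(z;f,\cv,v)=\int_Gf_z(g)\langle\cpi(g)\cv,v\rangle\,dg\qquad(f\in I,\ \cv\in\cpi,\ v\in\pi)
\]
converges for large $\re z$. It continues to a meromorphic family of trilinear forms \cite{LR,Ya}, which are continuous if $\k$ is Archimedean (see the appendix). We call $\pi$ \emph{regular} if this family is holomorphic at $z=0$.

In the usual normalization, $I$ is the degenerate principal series $I(s_0,\chi)$ for a unitary character $\chi$. We write $L(s,\pi)$ for the standard $L$-factor of $\cpi$ twisted by $\chi$. In the region $\re s>-\frac12$, the zeta integrals of holomorphic sections of $I(s,\chi)$, divided by $L(s+\frac12,\pi)$, are holomorphic and have no common zero \cite[Section 3 and Theorem 5.2]{Ya}. This gives the criterion for regularity stated in the introduction.

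Let $Z$ be the leading Laurent coefficient of the family at $z=0$. It is a non-zero $G\times G$-invariant trilinear form, and
\begin{equation}\label{cpi}
Z(j,\cv,v)=c_\pi\langle\cpi(j)\cv,v\rangle\quad(j\in C_c^\infty(G)),\qquad
c_\pi=\begin{cases}1&\text{if $\pi$ is regular,}\\0&\text{otherwise.}\end{cases}
\end{equation}
We obtain a $\tG$-invariant pairing of $\Theta$ with $\check\Theta$,
\[
\BB([\phi,\cv],[\phi',v])=Z(F_{\phi,\phi'},\cv,v).
\]
Let $\Theta_\BB\subset\Theta$ be its left kernel. A priori $\BB$ may be zero.

\subsection{Uniqueness: $\k$ non-Archimedean}
An invariant trilinear form on $I\times\cpi\times\pi$ is the same as a map $\TT$ from $I$ to the smooth finite rank operators on $\cpi$ such that $\TT(j*f*j')=\cpi(j)\TT(f)\cpi(j')$. For symplectic, orthogonal and unitary groups, the next lemma is contained in a theorem of Droschl \cite{Dr}. We give a direct proof that covers all cases.

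\begin{lemma}\label{unique}
If $\k$ is non-Archimedean and $\pi$ is regular, then every such $\TT$ is a multiple of $Z$.
\end{lemma}

\begin{proof}
On $C_c^\infty(G)$, the map $\TT$ is a multiple of $j\mapsto\cpi(j)$. By \eqref{cpi} we may assume that it vanishes there. Suppose that $\TT\ne0$. Let $r\ge1$ be least such that $\TT$ is non-zero on some section supported in the open set $\LL_{\le r}$. For such sections, $\TT(f)$ depends only on $f|_{\LL_r}$.

Write $V=E\oplus V_0\oplus E'$, with $E,E'$ dual isotropic spaces of dimension $r$. For $a\in\End(E)$ put
\[
L(a)=\{(e+v_0+a^*e',\ ae+v_0+e')\mid e\in E,\ v_0\in V_0,\ e'\in E'\}.
\]
Then $L(a)\cap(V\oplus0)=\ker a$, and $a\mapsto L(a)$ is transversal to $\LL_r$ at $L(0)$. For invertible $a$, $L(a)$ is the graph of the element $m(a)$ of the Levi factor $\GL(E)$.

We have $L(a)=n(a)L(0)$, where the unipotent element $n(a)$ sends $(e,0)$ to $(e,ae)$ and $(0,e')$ to $(a^*e',e')$, and fixes the other summands. Conjugation by $(m(a),1)^{-1}$ takes $n(1)$ to $n(a)$. Hence
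\begin{equation}\label{chart}
(m(a),1)=p_a\,n(1)\,n(-a),\qquad p_a=n(1)(m(a),1)n(-1)\in P .
\end{equation}
Moreover $|p_a|$ is the modulus $|a|$ of $a$ on $E$.

Choose $f^0\in I$ not vanishing at $L(0)$. Let $K=K_NK_EK_0K_{N'}$ be a small compact open subgroup of $G$ with an Iwahori factorization. Here $N,N'$ are the unipotent radicals of the stabilizers of $E,E'$, and $K_E,K_0$ lie in the two Levi factors. Let $\fa$ be a small multiple of a maximal order in $\End(E)$ containing $K_E$, and let $\fa^\times=\fa\cap\GL(E)$. Let $f$ be equal to $f^0$ on the compact open set $(K\times K)L(\fa)$, and to zero elsewhere. As $K$ shrinks, the translates of the sections $f|_{\LL_r}$ span all compactly supported sections over $\LL_r$. We may therefore choose $K$ arbitrarily small with $\TT(f)\ne0$.

Take $\fa$ so small that $m(a)K_Nm(a)^{-1}\subset K_N$ and $m(a)^{-1}K_{N'}m(a)\subset K_{N'}$ for $a\in\fa^\times$. Put $u_a=e_K*m(a)*e_K$, where $e_K$ is the normalized Haar measure of $K$. Then
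\[
Km(\fa^\times)K=K_NK_0\,m(\fa^\times)K_{N'},\qquad u_b*u_a=\int_{K_E}u_{bka}\,dk\quad(a,b\in\fa^\times).
\]
By \eqref{chart}, $f_z(m(a))=\xi(p_a)|a|^zf_z(n(1))$ for $a\in\fa^\times$. The formula for Haar measure on the big cell now gives, on $G$,
\[
f_z=C(z)\int_{\fa^\times}\mu(a)|a|^z\,u_a\,d^\times a .
\]
Here $C(z)$ is entire and nowhere zero, and $\mu$ is a genuine character trivial on $K_E$. The product $\mu(a)u_a$ does not depend on the lift of $a$ to the cover.

For $b\in\fa^\times$ it follows that $f-\mu(b)u_b*f$ is given by the same integral, with $z=0$, over $\fa^\times\smallsetminus b\fa$. This section is supported in the compact subset $(K\times K)L(\fa\smallsetminus b\fa)$ of $\LL_{<r}$, so $\TT$ kills it. Thus $\mu(b)\cpi(u_b)\TT(f)=\TT(f)$. For large $\re z$ we obtain
\[
Z(z;f)\,\TT(f)=C(z)\Bigl(\int_{\fa^\times}|a|^z\,d^\times a\Bigr)\TT(f).
\]
Up to an exponential factor the integral is $\prod_{i=0}^{r-1}(1-q^{i-z})^{-1}$, where $q$ is the order of the residue field of $D$. It has a pole at $z=0$, contradicting regularity.
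\end{proof}

\section{Localization at an elliptic orbit}\label{weyl}

\subsection{The Weyl calculus}
Let $\rho(u)$, $u\in W$, be the Heisenberg operators on $\Y$, so that $\rho(u)\rho(u')=\psi(\langle u,u'\rangle/2)\rho(u+u')$. Put $e_u=\psi(\langle u,\cdot\rangle)$. Weyl quantization attaches to a tempered distribution $a$ on $W$ a map $\Op(a):\Y\to\Y^{-\infty}$, with $\Op(e_u)=\rho(u)$. It identifies the Schwartz space of $W$ with $\Y\otimes\cY$. Dually, $\langle\Op(a)\phi,\phi'\rangle$ is the integral of $a$ against a Schwartz function depending continuously on $(\phi,\phi')$. We have $\omega(g)^{-1}\Op(a)\omega(g)=\Op(a\circ g)$, and
\begin{equation}\label{shift}
\Op(a)\rho(u)=\Op\bigl(e_u\,a(\cdot+u/2)\bigr),\qquad \rho(u)\Op(a)=\Op\bigl(e_u\,a(\cdot-u/2)\bigr).
\end{equation}

For small $x\in\tg$, let $\cay(x)\in\tG$ be the lift near the identity of $(1+x/2)(1-x/2)^{-1}$. By \eqref{shift}, the operator with symbol $\psi(\frac12\langle xw,w\rangle)$ intertwines $\rho(u)$ with $\rho(\cay(x)u)$. Schur's lemma and \eqref{moment} give
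\begin{equation}\label{cayley}
\Op\bigl(\psi(\tilde\kappa(x,\tph(\cdot)))\bigr)=\beta(x)\,\omega(\cay(x)),
\end{equation}
where $\beta$ is smooth and $\beta(0)=1$.

\subsection{A localizing measure}
Fix an elliptic orbit $\tO$ and $\tX=\tph(T)\in\tO$ with $T\in W^\circ$. Complete $\tX$ to an $\mathfrak{sl}_2$-triple $\tilde\gamma$, with associated group $\tilde U$ and character $\chi_{\tilde\gamma}$. A \emph{Whittaker map} on a representation $\sigma$ of $\tG$ is a linear map $\Lambda$ such that $\Lambda\circ\sigma(u)=\chi_{\tilde\gamma}(u)\Lambda$ for $u\in\tilde U$. If it is scalar valued, we call it a \emph{Whittaker functional}.

Choose $A_0\ge0$ in $C_c^\infty(W^\circ)$ with $A_0(T)>0$. By Lemma \ref{proper}(a), the average $\bar A_0(w)=\int_GA_0(g\cdot w)\,dg$ is smooth on $W^\circ$. By Lemma \ref{proper}(b), there is $\alpha\ge0$ in $C_c^\infty(\tg)$ such that $\alpha(\tX)=1$ and $\bar A_0>0$ on $\tph^{-1}(\supp\alpha)$. Then $A=A_0\cdot(\alpha\circ\tph)/\bar A_0$ lies in $C_c^\infty(W^\circ)$, and
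\begin{equation}\label{average}
\int_GA(g\cdot w)\,dg=\alpha(\tph(w))\qquad(w\in W).
\end{equation}

From now on $t\in\k^\times$ tends to infinity, through positive real values if $\k$ is Archimedean. For a function $a$ on $W$ put $a_t(w)=a(w/t)$. Let $b_t\in\tG$ act by $t^{-j}$ on the weight $j$ subspace of $\tV$. Write $\alpha(y)=\int\hat\alpha(x)\psi(\tilde\kappa(x,y))\,dx$, and define a compactly supported measure $\mu_t$ on $\tG$ by
\[
\sigma(\mu_t)=\int_{\|x\|\le|t|^{1/4}}\hat\alpha(x)\,\beta(t^{-2}x)\,\sigma(\cay(t^{-2}x))\,dx .
\]
By \eqref{cayley}, the symbol of $\omega(\mu_t)$ is $(\alpha\circ\tph)_t$ up to an error. This error is $O(t^{-N})$ for all $N$, uniformly on $W$, if $\k$ is Archimedean. Otherwise it is zero for large $t$.

\begin{lemma}\label{local}
For every Whittaker map $\Lambda$ on $\sigma$ and every vector $x_0$,
\[
\Lambda\bigl(\sigma(b_t\mu_tb_t^{-1})x_0\bigr)\longrightarrow\Lambda(x_0).
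\]
For non-Archimedean $\k$, equality holds for large $t$.
\end{lemma}

\begin{proof}
We lift $\exp y$ to the cover as the square of a lift of $\exp(y/2)$, which is compatible with conjugation. For small $y$ we have $\cay(y)=\exp y'\exp y''$, where $y'\in\tg_{\le-2}$, $y''\in\tg_{\ge-1}$ and $y'+y''=y+O(\|y\|^2)$. Take $y=t^{-2}x$ with $\|x\|\le|t|^{1/4}$. Since $\Ad b_t$ is $t^{-j}$ on $\tg_j$, and $\tX$ pairs only with $\tg_{-2}$,
\[
\Ad(b_t)y''=O(|t|^{-3/4}),\qquad \tilde\kappa(\tX,\Ad(b_t)y')=\tilde\kappa(\tX,x)+O(|t|^{-3/2}).
\]
So $\Lambda(\sigma(b_t\cay(y)b_t^{-1})x_0)-\psi(\tilde\kappa(\tX,x))\Lambda(x_0)$ tends to zero uniformly in $x$. For non-Archimedean $\k$ it is eventually zero. Now integrate against $\hat\alpha$ and use $\alpha(\tX)=1$.
\end{proof}

\subsection{Estimates at the boundary}
Suppose first that $\k$ is Archimedean. The topology of $\Y$ is defined by the Hilbert norms $\|\phi\|_k=\|\mathsf H^{k/2}\phi\|$, $k\in\mathbb Z$, where $\mathsf H$ is the harmonic oscillator. These norms are log-convex in $k$, and $\|\omega(g)\phi\|_k\le C\|g\|^k\|\phi\|_k$ for $k\ge0$. We measure sections through their restrictions to $K^\square$. The passage between the value $f(g)$ and the value on $K^\square$ over the same point costs a fixed power of $\|g\|$.

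The distance from the graph of $g$ to $\partial\LL$ is comparable to $\|g\|^{-1}$. The upper bound follows from the Cartan decomposition. For the lower bound, note that a unit vector $(v,0)$ is at distance at least $c/\|g\|$ from the graph.

For large $R$, choose a smooth function $0\le\eta_R\le1$ on $\LL$ which is $0$ within distance $1/R$ of $\partial\LL$ and $1$ beyond distance $3/R$, and whose derivatives of order $j$ are $O(R^j)$. The support of $1-\eta_R$ has volume $O(1/R)$, since $\partial\LL$ is the image of a compact manifold of smaller dimension. We put $\eta=\eta_{t^M}$, where $M\ge1$ is an auxiliary parameter.

Consider an expression which depends on $t$ and $M$, is multilinear in some vectors $x_i$, and takes values in a Fr\'echet space. We call it \emph{moderate} if for each continuous seminorm $q$ there are continuous seminorms $p_i$ and an exponent $C$, independent of $M$, such that its $q$-seminorm is $O(t^C)\prod p_i(x_i)$. We call it \emph{negligible} if, with the $p_i$ depending only on $q$, its $q$-seminorm is $O(t^{-N})\prod p_i(x_i)$ for each $N$, once $M$ is large in terms of $q$ and $N$. Implied constants may depend on $M$ and $N$. Composing with moderate operators, such as $\omega(b_t)^{\pm1}$, preserves negligibility.

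If $\k$ is non-Archimedean, we let $\eta$ be the characteristic function of $\LL_0$. \emph{Negligible} then means identically zero for large $t$.

For $\phi\in\Y$, define a $\Y^{-\infty}$-valued section $\FF_\phi$ by $\langle\FF_\phi(h),\phi'\rangle=F_{\phi,\phi'}(h)$. Thus $\FF_\phi(g)=\omega(g)\phi$ for $g\in G$.

\begin{lemma}\label{boundary}
Let $a\in C_c^\infty(W^\circ)$.
\begin{enumerate}[\rm(a)]
\item The sections $(1-\eta)\Op(a_t)\FF_\phi\in I\otimes\Y$ and $(1-\eta)F_{\Op(a_t)\phi,\phi'}\in I$ are negligible. The seminorms $p_i$ can be chosen independently of $a$.
\item If $\k$ is Archimedean, then for every $k\ge0$ there are a continuous seminorm $p$ and an exponent $C$, independent of $M$, such that
\[
\int_G\eta(g)\|g\|^k\,\|\Op(a_t)\omega(g)\phi\|_k\,dg=O(t^C)\,p(\phi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $L_h\in\partial\LL$. Then $L_h$ contains a vector $(0,e)$ with $e\neq0$ isotropic. Let $W_e=\{u\in W\mid u(e^\perp)=0\}$. For $u\in W_e$ the map $(0,u)$ vanishes on $L_h$, so $\nu=\FF_\phi(h)$ is fixed by $\rho(u)$. The space $W_e^\perp=\{w\mid we=0\}$ stays at a positive distance from $\supp a$, uniformly in $e$.

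Let $\k$ be non-Archimedean, and let $a$ be invariant under a lattice $\mathbb L$. Average the first formula of \eqref{shift} over $u\in W_e\cap2t\mathbb L$. This shows that $\Op(a_t)\nu$ is unchanged when $a_t$ is multiplied by the characteristic function of $W_e^\perp+(2t\mathbb L)^*$, where the star denotes the dual lattice. For large $t$ this set misses $t\supp a$. Hence $\Op(a_t)\FF_\phi$ vanishes on $\partial\LL$. Being locally constant, it has compact support in $G$.

Let $\k$ be Archimedean. Choose an orthonormal real basis $u_j$ of $W_e$, and real linear forms $\ell_j$ with $e_{su_j}=\exp(is\ell_j)$ for $s\in\mathbb R$. Put $a^j=\ell_ja/(i\sum_k\ell_k^2)$. Differentiating \eqref{shift} gives
\[
0=\sum_j\Op(a^j_t)\,d\rho(u_j)\nu=t\Op(a_t)\nu+\frac1{2t}\Op\Bigl(\bigl(\textstyle\sum_j\partial_{u_j}a^j\bigr)_t\Bigr)\nu .
\]
By iteration, $\Op(a_t)\nu=t^{-2N}\Op(a^{(N)}_t)\nu$. For fixed $N$, the functions $a^{(N)}$ remain in a bounded subset of $C_c^\infty(W^\circ)$ as $e$ varies.

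There is $k_0$ such that $\|\FF_\phi(h)\|_{-k_0}\le C\|\phi\|_{k_0}$ for $h\in K^\square$. The norm of $\Op(a_t)$ from $\|\cdot\|_{-k_0}$ to a given $\|\cdot\|_{k'}$ is $O(t^C)$, with $C$ independent of $a$. Hence $\|\Op(a_t)\FF_\phi(h)\|_{k'}$ is $O(t^C)\|\phi\|_{k_0}$ on $K^\square$. Over $\partial\LL$ it is $O(t^{-N})\|\phi\|_{k_0}$ for every $N$.

The Lie algebra of $G^\square$ acts on $\Y\otimes\cY$ through the Weyl algebra. So, by \eqref{shift}, a derivative of order at most $k$ of $\Op(a_t)\FF_\phi$ is a finite sum of terms $t^j\Op(a'_t)\FF_{Q\phi}$. Here $|j|\le2k$, $\supp a'\subset\supp a$, and $Q$ is an element of the Weyl algebra of degree at most $2k$. These derivatives therefore satisfy the same two bounds, with $\|\phi\|_{k_0+2k}$. By Taylor's formula, within distance $\epsilon$ of $\partial\LL$ the derivatives of order $j\le k$ are
\begin{equation}\label{taylor}
O(t^C\epsilon^{k-j}+t^{-N})\,\|\phi\|_{k_0+2k}\qquad\text{for every }N .
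\end{equation}
Taking $\epsilon=3t^{-M}$, we find that the $C^{k-1}$-norm of $(1-\eta)\Op(a_t)\FF_\phi$ is $O(t^{C-M})\|\phi\|_{k_0+2k}$. This proves the first assertion of (a).

For (b), apply \eqref{taylor} with $j=0$ and $\epsilon$ comparable to $\|g\|^{-1}$, taking the Taylor order large. The first term then has integral $O(t^C)$ over all of $G$. The second is integrated only over $\|g\|=O(t^M)$, and $N$ is arbitrary.

The second assertion of (a) is proved in the same way, over any $\k$. One uses a vector $(e,0)\in L_h$ and the second formula of \eqref{shift}.
\end{proof}

\subsection{The localizing operator as an average}
With $A$ as in \eqref{average}, put
\[
S_t\phi=\int_G\eta(g)\,\omega(g)^{-1}\Op(A_t)\omega(g)\phi\,dg .
\]
For large $t$ the integrand has compact support.

\begin{lemma}\label{avlemma}
The difference $\omega(\mu_t)\phi-S_t\phi$ is negligible in $\Y$.
\end{lemma}

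\begin{proof}
By Fubini's theorem, $S_t$ has symbol $\int_G\eta(g)A_t(g\cdot w)\,dg$. For non-Archimedean $\k$ this is $(\alpha\circ\tph)_t$ by \eqref{average}, and the lemma follows.

For Archimedean $\k$, the symbol lies between $0$ and $(\alpha\circ\tph)_t$. By Lemma \ref{proper}(a), it equals the latter when $\|w\|\le ct^M$, for a suitable $c>0$. So the symbol of $\omega(\mu_t)-S_t$ is $O(t^{-M}(1+\|w\|))$. For some fixed $k_1$, the vector $v=\omega(\mu_t)\phi-S_t\phi$ therefore satisfies
\[
\|v\|_{-k_1}=O(t^{-M})\|\phi\|_{k_1}.
\]
On the other hand, $v$ is moderate by Lemma \ref{boundary}(b). The inequality $\|v\|_k^2\le\|v\|_{-k_1}\|v\|_{2k+k_1}$ completes the proof.
\end{proof}

\section{Generalized Whittaker models and the small theta lift}\label{proof}

\subsection{The key proposition}
We keep the elliptic orbit $\tO$ and the notation of Section \ref{weyl}.

\begin{proposition}\label{key}
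Suppose that $\Theta$ has a non-zero Whittaker functional.
\begin{enumerate}[\rm(i)]
\item For every Whittaker functional $\Lambda$ on $\Theta$ there are $y_t\in\check\Theta$ such that
\[
\lim_t\BB(x,y_t)=c_\pi\Lambda(x)\qquad\text{for all }x\in\Theta .
\]
\item The pairing $\BB$ is non-zero.
\item If $\pi$ is regular, then $\Theta/\Theta_\BB=\theta$.
\item If $\pi$ is not regular, then $\theta$ has no non-zero Whittaker functional.
\end{enumerate}
\end{proposition}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Composing an element of $\Wh_{\tO}(\Theta)$ with a functional on $\mathscr S_{\chi_{\tilde\gamma}}$ gives a Whittaker functional, and these functionals separate the points of $\mathscr S_{\chi_{\tilde\gamma}}$. If $\Theta$ has no non-zero Whittaker functional, both sides of \eqref{inj} vanish. Otherwise Proposition \ref{key} applies. For regular $\pi$, part (i) shows that every Whittaker functional kills $\Theta_\BB$, and by (iii) it factors through $\theta$. This proves (a), and (iv) gives (b). The last assertion follows from \eqref{GZ} and the criterion in Section \ref{zeta}.
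\end{proof}

\subsection{The limit formula}
Let $\Lambda$ be a Whittaker functional on $\Theta$. The corresponding $G$-map $\lambda:\Y\to\pi$ is a Whittaker map. Put $\phi_t=\omega(b_t)^{-1}\phi$, and
\[
\Xi_t=\lambda\,\omega(b_t)\Op(A_t)\in\cY\otimes\pi,\qquad
\Phi_t=\Xi_t\FF_{\phi_t}\in\RR\otimes\pi,\qquad j_t=\eta\,\Phi_t .
\]
For large $t$, $j_t$ is a compactly supported $\pi$-valued function on $G$. By Lemma \ref{boundary}(a), $\Phi_t-j_t$ is negligible. Since $\lambda$ commutes with $G$, Lemma \ref{avlemma} gives
\begin{equation}\label{reproduce}
\int_G\pi(g)^{-1}j_t(g)\,dg=\lambda(\omega(b_t)S_t\phi_t)=\lambda\bigl(\omega(b_t\mu_tb_t^{-1})\phi\bigr)+\text{negligible}.
\end{equation}
By Lemma \ref{local}, the first term on the right tends to $\lambda(\phi)$.

\begin{proof}[Proof of Proposition \ref{key}(i)]
Let $y_t=b_t[\Xi_t]\in\check\Theta$. For $\cv\in\cpi$, let $\zeta_{\cv}$ be the functional on $I\otimes\pi$ given by $\zeta_{\cv}(f\otimes v)=Z(f,\cv,v)$. For $x=[\phi,\cv]$, the invariance of $\BB$ gives $\BB(x,y_t)=\zeta_{\cv}(\Phi_t)$. Replace $\Phi_t$ by $j_t$, and apply \eqref{cpi} and \eqref{reproduce}. We obtain
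\[
\BB(x,y_t)=c_\pi\Lambda(b_t\mu_tb_t^{-1}x)+\text{negligible}.
\]
The error is a bilinear form in $(\phi,\cv)$. For Archimedean $\k$ it is $O(t^{-1})$ times a product of fixed seminorms, so the estimate extends to the completed tensor product. Thus the error tends to zero for every $x\in\Theta$, and Lemma \ref{local} finishes the proof.
\end{proof}

\subsection{Non-vanishing of the pairing}\label{nonvanishing}
The idea is that the convolution $j*f$ of a compactly supported $j\in\RR$ with any $f\in I$ is also an integral of translates of $j$. It should therefore lie in $\RR$.

\begin{proof}[Proof of Proposition \ref{key}(ii)]
Take $\Lambda\ne0$. Suppose first that $\k$ is non-Archimedean, and let $\JJ=\RR\cap C_c^\infty(G)$. This is a two-sided ideal of $C_c^\infty(G)$, and $j_t\in\JJ\otimes\pi$. By \eqref{reproduce}, $\cpi(\JJ)\ne0$. The algebra of smooth finite rank operators on $\cpi$ is simple, so
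\begin{equation}\label{full}
\cpi(\JJ)=\cpi(C_c^\infty(G)).
\end{equation}
We claim that
\begin{equation}\label{ideal}
\JJ*I\subset\RR,\qquad I*\JJ\subset\RR .
\end{equation}
Let $j\in\JJ$ and $f\in I$. Truncating $f$ gives $f_n\in C_c^\infty(G)$ with $f_n\to f$ in $L^1(K^\square)$. Then $j*f_n\in\RR$, and $j*f_n\to j*f$ in $L^1(K^\square)$. Since $I$ is admissible, its submodules are closed for this norm. So $j*f\in\RR$, and likewise $f*j\in\RR$.

If $\BB=0$, then $Z$ vanishes on $\RR$, and $\cpi(j)Z(f)=Z(j*f)=0$ for all $j\in\JJ$ and $f\in I$. By \eqref{full} this gives $Z=0$, a contradiction.

Now let $\k$ be Archimedean, and suppose that $\BB=0$. Fix $f$, $\cv$ and $\phi$. The functional $\zeta=\zeta_{\cv}$ vanishes on $\RR\otimes\pi$. By \eqref{reproduce} and the invariance of $Z$, for large $M$,
\begin{equation}\label{zlimit}
Z(f,\cv,\lambda(\phi))=\lim_t\zeta(j_t*f).
\end{equation}
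The functional $\zeta$ is bounded by a $C^k$-norm, formed with some continuous seminorm on $\pi$. We use that seminorm in all the norms below, and $C$ denotes exponents independent of $M$ and $R$.

The action of $(1,g)$ increases $C^{k+1}$-norms and $L^1$-norms by at most a power of $\|g\|$. So Lemma \ref{boundary}(b) gives
\[
\|j_t*f\|_{C^{k+1}}=O(t^C),\qquad \|j_t*((1-\eta_R)f)\|_{L^1}=O(t^CR^{-1}).
\]
Since $\eta_Rf\in C_c^\infty(G)$, we have $\Phi_t*(\eta_Rf)\in\RR\otimes\pi$. This section differs from $j_t*(\eta_Rf)$ by $(\Phi_t-j_t)*(\eta_Rf)$. The $L^1$-norm of the latter is $O(R^Ct^{-N})$ when $M$ is large in terms of $N$.

Let $\tau_\epsilon$ be convolution with a bump function of width $\epsilon$ on $K^\square$. It preserves $\RR\otimes\pi$, and for every section $\Psi$,
\[
|\zeta(\Psi-\tau_\epsilon\Psi)|=O(\epsilon)\|\Psi\|_{C^{k+1}},\qquad
|\zeta(\tau_\epsilon\Psi)|=O(\epsilon^{-C})\|\Psi\|_{L^1}.
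\]
Combining these estimates,
\[
|\zeta(j_t*f)|=O\bigl(t^C\epsilon+\epsilon^{-C}(t^CR^{-1}+R^Ct^{-N})\bigr).
\]
Choose first $\epsilon^{-1}$ and then $R$ to be large powers of $t$, and then take $N$ and $M$ large. The limit in \eqref{zlimit} is zero. Since $\lambda$ has dense image, $Z=0$, which is again a contradiction.
\end{proof}

\subsection{The regular case}

\begin{proof}[Proof of Proposition \ref{key}(iii)]
By (ii), $Q=\Theta/\Theta_\BB$ is non-zero. Let $\k$ be Archimedean. The pairing embeds $Q$ in the contragredient of $\check\Theta$, whose socle is $\theta$ by (H1) and (H2). So $\theta$ is a submodule of $Q$. If it were a proper one, then $Q/\theta$ would have $\theta$ as a quotient by (H1), contrary to (H3).

Let $\k$ be non-Archimedean. By (H2) there is a non-zero invariant pairing $\BB_1$ of $\Theta$ with $\check\Theta$ that factors through $\theta\times\check\theta$. By Rallis' theorem, it comes from an equivariant map $\TT$ from $\RR$ to the finite rank operators on $\cpi$. We extend $\TT$ to $I$.

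Given $f\in I$, choose small compact open subgroups $K,K'$ with $e_K*f=f=f*e_{K'}$. By \eqref{full} there are $j,j'\in\JJ$ with $\cpi(j)=\cpi(e_K)$ and $\cpi(j')=\cpi(e_{K'})$. By \eqref{ideal}, the following expressions are defined, and they are equal:
\[
\TT(j*f)=\TT(j*f)\cpi(j')=\TT(j*f*j')=\cpi(j)\TT(f*j')=\TT(f*j').
\]
Their common value is thus independent of all choices, and it equals $\TT(f)$ when $f\in\RR$. The first expression shows that it is equivariant on the right, and the last that it is equivariant on the left. By Lemma \ref{unique}, this extension is a multiple of $Z$. So $\BB_1$ is a non-zero multiple of $\BB$, and $Q=\theta$.
\end{proof}

\subsection{The case of a pole}

\begin{proof}[Proof of Proposition \ref{key}(iv)]
Here $Z$ vanishes on $C_c^\infty(G)$. By the second assertion of Lemma \ref{boundary}(a), for every $a\in C_c^\infty(W^\circ)$ the expression
\begin{equation}\label{small}
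\BB\bigl([\Op(a_t)\phi,\cv],[\phi',v]\bigr)
\end{equation}
is negligible, with seminorms independent of $a$. It does not involve $M$.

We claim that the image of $x_t=[\Op(A_t)\phi,\cv]$ in $\theta$ is negligible. For non-Archimedean $\k$, \eqref{small} says that $x_t\in\Theta_\BB$. By (ii) this is a proper submodule, so it maps to zero in $\theta$.

For Archimedean $\k$, use (ii) to fix $y=[\phi',v]$ with $\BB(\cdot,y)\ne0$. For large $d$, consider the seminorms
\[
q_u(x)=\sup_{\tilde g\in\tG}\|\tilde g\|^{-d}\,|\BB(ux,\tilde g^{-1}y)|,\qquad u\in U(\tg).
\]
They come from the map $x\mapsto(\tilde g\mapsto\BB(\tilde gx,y))$ of $\Theta$ into a smooth Fr\'echet representation of moderate growth. By the Casselman--Wallach theorem \cite[Chapter 11]{Wa}, this map has closed image. So the $q_u$ define the topology of a non-zero quotient of $\Theta$, and that quotient maps continuously onto $\theta$.

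By \eqref{shift}, $ux_t$ is a finite sum of terms $t^j[\Op(a_t)\phi,\cv]$ with $a\in C_c^\infty(W^\circ)$. Take $d$ so large that the seminorm of $\check\omega(\tilde g)^{-1}\phi'$ required in \eqref{small} is $O(\|\tilde g\|^d)$. Then $q_u(x_t)$ is $O(t^{-N})$ for every $N$, with fixed seminorms of $\phi$ and $\cv$. This proves the claim.

Now
\[
[S_t\phi,\cv]=\int_G\eta(g)\,[\Op(A_t)\omega(g)\phi,\cpi(g)\cv]\,dg .
\]
For Archimedean $\k$ the integral is taken over $\|g\|=O(t^M)$, while the bound in the claim holds for every $N$. Over any $\k$, the image of $[S_t\phi,\cv]$ in $\theta$ is therefore negligible. By Lemma \ref{avlemma}, so is the image of $\mu_t[\phi,\cv]$, and hence that of $b_t\mu_tb_t^{-1}[\phi,\cv]$. Lemma \ref{local} now shows that a Whittaker functional on $\theta$ kills the image of every $[\phi,\cv]$. It is therefore zero.
\end{proof}

\appendix
\section{Zeta integrals of smooth Archimedean data}

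Let $\k$ be Archimedean. We need the zeta integrals as a meromorphic family of continuous forms on smooth vectors, and we include an argument by infinitesimal characters.

The orbit $\LL_1$ is dense in $\partial\LL$. It fibres over the isotropic lines $E\subset V$ by $L\mapsto L\cap(V\oplus0)$, equivariantly for $G\times1$. Let $H_E\in\g$ generate the positive scalars in the Levi factor $\GL(E)$ of the stabilizer of $E$. Both $H_E$ and the unipotent radical of this stabilizer fix the fibre over $E$ pointwise. On the normal bundle of $\LL_1$, the first acts by a scalar and the second acts trivially.

Consequently the $j$-th graded piece of the normal jets of $I_z$ along $\LL_1$ is a parabolically induced representation of $G$. On the inducing representation, $H_E$ acts by a non-constant affine function $a_j(z)$. Since $H_E$ is integral over the image of the Harish-Chandra homomorphism, there is a monic polynomial $p$ with coefficients in $U(\g)^G$ such that $p(a_j(z))$ kills this graded piece. Thus $D_z=\prod_{j<k}p(a_j(z))$ maps $I_z$ into the sections vanishing to order $k$ on $\partial\LL$.

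The matrix coefficients of $\pi$ have moderate growth. So on such sections the zeta integral converges, and is a holomorphic family of continuous forms, on a right half-plane which exhausts $\mathbb C$ as $k\to\infty$. For large $\re z$, applying $D_z$ multiplies the zeta integral by a polynomial in $z$. This polynomial is non-zero because $p$ is monic and $U(\g)^G$ acts on $\pi$ by scalars. Dividing by it gives the continuation. By density, the order of a pole can be computed on $K$-finite data.

\end{document}
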